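\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\RC}{\pi^{\mathrm{RC}}}
\newcommand{\eps}{\varepsilon}
\newtcolorbox{boxed-text}[1]{title=#1,colback=white,colframe=black,coltitle=black,colbacktitle=gray!20,fonttitle=\bfseries,boxrule=1pt,arc=3pt}

\title{A reverse Chernoff bound for ferromagnetic Ising models:\\ Bayes error, $f$-divergences, and counting cuts of bounded weight}
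\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of the best test between two Ising models is governed by rare events, which existing algorithms for divergences do not measure. We prove that in every ferromagnetic Ising model, the Chernoff bound for the lower tail of any nonnegative cut function is tight up to a factor polynomial in the size of the graph. There is no assumption on degrees, temperature or marginals. This gives an FPRAS for all such tail probabilities. In particular, we obtain an FPRAS and a sampler for the cuts of weight at most $B$ in an arbitrary weighted graph, for every $B$. For two ferromagnets with entrywise ordered parameters, such as one model at two temperatures, we obtain an FPRAS for the Bayes error and hence for one minus the TV-distance. We also obtain algorithms for a broad class of $f$-divergences. Hardness results show that the sign conditions cannot simply be dropped.
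\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be positive distributions on a finite set, and let $R=\nu/\mu$ be their likelihood ratio. For a convex function $f\ge 0$ with $f(1)=0$, the \emph{$f$-divergence} is $D_f(\nu\|\mu)=\E_\mu[f(R)]$. A main use of divergences is to bound the error of a test between $\mu$ and $\nu$. If a sample comes from $\mu$ with probability $\lambda\in(0,1)$ and from $\nu$ otherwise, the least probability of misidentifying its source is the \emph{Bayes error}
\[
\err_\lambda(\mu,\nu)=\sum_\sigma\min\{\lambda\mu(\sigma),(1-\lambda)\nu(\sigma)\}.
\]
In particular, $2\,\err_{1/2}(\mu,\nu)=1-\TV(\mu,\nu)$.

An \emph{Ising model} $(G,J,h)$ gives a configuration $\sigma\in\{-1,+1\}^V$ probability proportional to $\exp(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_v h_v\sigma_v)$. We call it \emph{ferromagnetic} if $J\ge0$ and $h\ge0$. Feng, Liu and Yang~\cite{FLY25} approximated the TV-distance between two Ising models with relative error. Feng and Fu~\cite{FF26} did the same for the $\chi^\alpha$-divergence with integer $\alpha$ and for several other divergences. Both results assume a lower bound on conditional marginals. They do not give the Bayes error, which is often exponentially small and is determined by a tail of $R$.

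\begin{boxed-text}{Questions}
\begin{itemize}[leftmargin=0.4cm,itemsep=0pt]
\item Can exponentially small tail probabilities of a ferromagnet be approximated with relative error, on every graph and at every temperature?
\item How accurately do partition functions determine these probabilities?
\end{itemize}
\end{boxed-text}

We state the problem in terms of cuts. Let $G=(V,E)$ have $n\ge2$ vertices and $m\ge1$ edges. For weights $w\in\mathbb{R}_{\ge0}^E$ and $x\in\{-1,+1\}^V$, put
\[
c_w(x)=\sum_{uv\in E}w_{uv}\one[x_u\ne x_v],\qquad Z_w=\sum_x\e^{-c_w(x)},\qquad \pi_w(x)=\frac{\e^{-c_w(x)}}{Z_w}.
\]
Every ferromagnetic Ising model has this form. Give the edge $uv$ weight $2J_{uv}$, and join each $v$ to one new vertex by an edge of weight $2h_v$. Each original configuration then corresponds to a pair $\pm x$ of equal probability, so divergences and Bayes errors are unchanged. When fields are present, $n$ and $m$ refer to this enlarged graph.

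\begin{problem}\label{prob:tail}
Approximating a lower tail of a ferromagnetic Ising model.
\begin{itemize}[itemsep=0pt]
\item \textbf{Input}: A graph $G$, weights $w,a\in\mathbb{Q}_{\ge0}^E$, a rational budget $B\ge0$, and $\eps\in(0,1)$.
\item \textbf{Output}: A number within a factor $\e^{\pm\eps}$ of $\pi_w(c_a\le B)$.
\end{itemize}
\end{problem}

Numbers are given in binary. An \emph{FPRAS} is an algorithm that succeeds with probability at least $2/3$ in time polynomial in the input size and $1/\eps$. Throughout the paper,
\[
K=32\,m^2n^6 .
\]

\subsection{Results for tail probabilities and cuts}

Our main result is that the Chernoff bound is accurate to within a factor that depends only on the size of the graph.

\begin{theorem}[reverse Chernoff bound]\label{thm:chernoff}
For all $w,a\in\mathbb{R}_{\ge0}^E$ and $B\ge0$,
\[
\frac1{4K}\inf_{s\ge0}\E_{\pi_w}\big[\e^{s(B-c_a)}\big]\;\le\;\pi_w(c_a\le B)\;\le\;\inf_{s\ge0}\E_{\pi_w}\big[\e^{s(B-c_a)}\big].
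\]
\end{theorem}

\begin{theorem}\label{thm:tail}
Problem~\ref{prob:tail} has an FPRAS. Moreover, one can sample from $\pi_w$ conditioned on $c_a\le B$, within TV-distance $\delta$, in time polynomial in the input size and $\log(1/\delta)$.
\end{theorem}

The case $w=0$ is a basic counting problem. Let $N(B)=|\{x:c_a(x)\le B\}|$ be the number of vertex sets whose edge boundary has weight at most $B$.

\begin{corollary}\label{cor:cuts}
For every graph with nonnegative edge weights, the following hold.
\begin{enumerate}[itemsep=0pt]
\item There is an FPRAS for $N(B)$ and a polynomial-time almost uniform sampler for the cuts of weight at most $B$, where $B$ is part of the input.
\item On $[0,\infty)$, the function $\ln N(B)$ is within $\ln(4K)$ of a concave function. Also $N(\alpha B)\le(4K\,N(B))^\alpha$ for all $B\ge0$ and $\alpha\ge1$.
\end{enumerate}
\end{corollary}

On trees, this counting problem is \#Knapsack. On general graphs, it can be solved by enumeration when $B$ is at most a constant times the minimum cut~\cite{KS96}. To our knowledge, no polynomial-time approximation was known for general graphs and budgets. Karger's bound of $n^{O(\alpha)}$ on the number of $\alpha$-approximate minimum cuts of a connected graph is the case of part~2 in which $B$ is just below the minimum cut, up to the constant in the exponent.

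\subsection{Algorithms and hardness results for the Bayes error and \texorpdfstring{$f$}{f}-divergences}

Call two Ising models $\mu,\nu$ an \emph{ordered pair} if $0\le J^\mu\le J^\nu$ and $0\le h^\mu\le h^\nu$ entrywise. Examples are one ferromagnet at two temperatures, and a ferromagnet with and without extra interactions or fields.

\begin{theorem}\label{thm:bayes}
There is an FPRAS for $\err_\lambda(\mu,\nu)$, and hence for $1-\TV(\mu,\nu)$, given an ordered pair and a rational prior $\lambda\in(0,1)$. Moreover,
\[
\frac{C_\lambda}{4K}\le\err_\lambda(\mu,\nu)\le C_\lambda,\qquad\text{where }C_\lambda=\min_{0\le t\le1}\sum_\sigma\big(\lambda\mu(\sigma)\big)^{1-t}\big((1-\lambda)\nu(\sigma)\big)^t .
\]
\end{theorem}

Chernoff~\cite{Che52} showed that this minimum gives the exponential rate of the error as the number of independent samples grows. For ordered pairs, it already gives the error for one sample up to a polynomial factor.

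Access to the tail of $R$ also removes the need for an algebraic formula for $f$. Call a convex function $f:(0,\infty)\to[0,\infty)$ with $f(1)=0$ \emph{tame} if there is a constant $C\ge1$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $f(r)\le C$ for $r\le2$, and $f(2r)\le Cf(r)$ for $r\ge2$;
\item $\max\{f(1-u),f(1+u)\}\ge u^C/C$ for $0<u<1$.
\end{enumerate}
This class contains the generators of the KL, Jensen--Shannon and squared Hellinger divergences, and $\frac12|r-1|^\alpha$ for every real $\alpha\ge1$. It also contains functions whose growth exponent oscillates forever. We count an evaluation of $f$, and arithmetic on its values, as one step. The \emph{hockey-stick divergence} is $H_\gamma=\E_\mu[(R-\gamma)_+]$.

\begin{theorem}\label{thm:f}
For ordered pairs, there are randomized algorithms that achieve the following with probability at least $2/3$.
\begin{enumerate}[itemsep=0pt]
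\item For a fixed tame $f$, given $d_0>0$ with $\TV(\mu,\nu)\ge d_0$, approximate $D_f(\nu\|\mu)$ within a factor $\e^{\pm\eps}$, in time polynomial in the input size, $1/\eps$ and $1/d_0$.
\item Given a rational $\gamma>0$, output $\hat H$ with $\e^{-\eps}H_{\gamma\e^{\eps}}\le\hat H\le\e^{\eps}H_{\gamma\e^{-\eps}}$, in time polynomial in the input size and $1/\eps$.
\end{enumerate}
\end{theorem}

Under a constant marginal lower bound, part~1 yields an FPRAS without the promise for every tame $f$ that also satisfies \cite[Condition~4.1]{FF26}. Indeed, \cite[Theorem~4.2]{FF26} applies when the parameter distance is below an inverse polynomial threshold. Otherwise the TV-distance is at least an inverse polynomial by \cite[Lemma~15]{FLY25}.

The next theorem explains the direction of the tail, the sign of the fields, and the dependence on $d_0$.

\begin{theorem}\label{thm:hard}
\begin{enumerate}[itemsep=0pt]
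\item Unless $\mathsf{NP}=\mathsf{RP}$, there is no FPRAS for the upper tail $\pi_w(c_a\ge B)$.
\item Unless $\mathsf{NP}=\mathsf{RP}$, there is no FPRAS for $1-\TV$ between $(G,J,h)$ and $(G,J,-h)$, where $J\ge0$ and $h$ is a uniform positive field.
\item An FPRAS for the TV-distance of ordered pairs would give an FPRAS for $\#\mathrm{BIS}$, the problem of counting independent sets in bipartite graphs.
\end{enumerate}
\end{theorem}

In part~2, every model on the segment between the two inputs has a uniform field, so its partition function has an FPRAS~\cite{JS93}. Theorem~\ref{thm:bayes} therefore cannot follow from counting algorithms alone.

\subsection{Related work and open problems}

\paragraph{Related work}
Bhattacharyya et al.~\cite{BGMMPV25} gave an FPTAS for $1-\TV$ between product distributions and proved hardness for Bayesian networks. Li and Yang~\cite{LY26} gave deterministic algorithms for the TV-distance between spin systems of bounded degree.

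The first FPRAS for \#Knapsack is due to Morris and Sinclair~\cite{MS04}, and Dyer~\cite{Dye03} gave one based on dynamic programming. Importance sampling from an exponential tilt is a classical method for rare events. Chen, Ma, Mao and Zhang~\cite{CMMZ26} use a balanced tilt for \#Knapsack and prove the counterpart of our Lemma~\ref{lem:key} for independent items. Harris and Kolmogorov~\cite{HK20} estimate the number of states of a given energy from Gibbs samples, with relative error when that energy is likely enough at some temperature. Local limit theorems supply such lower bounds for independent sets and matchings in bounded-degree graphs~\cite{JPSS22}. Fixing the magnetization of a ferromagnet can make counting hard~\cite{CDKP22}.

Our proof uses the rapid mixing of Swendsen--Wang dynamics, due to Guo and Jerrum~\cite{GJ18} together with Ullrich~\cite{Ull14}; see also~\cite{FGW23}. Following a random contraction process is Karger's idea~\cite{KS96}, and the process can be viewed as a localization scheme in the sense of Chen and Eldan~\cite{CE22}. The new ingredient is a potential function for this process and its analysis by the log-Sobolev inequality.

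\paragraph{Open problems}
We do not know whether Theorem~\ref{thm:bayes} holds for two ferromagnets whose parameters are not ordered. A closely related problem is to count cuts under two budgets. We have not optimized $K$. Theorem~\ref{thm:chernoff} does not extend to Potts models with three or more colours, because on the complete graph their entropy is not a concave function of the energy~\cite{CET05}.

\section{Algorithm overview}

Fix $w$, $a$ and $B\ge0$, and put
\[
L=\{x:c_a(x)\le B\},\qquad q(s)=\pi_{w+sa}(L),\qquad Y_s(x)=\one_L(x)\,\e^{-s(B-c_a(x))}\in[0,1].
\]
For every $s\ge0$ and every $x$,
\begin{equation}\label{eq:tilt}
\pi_w(x)\one_L(x)=\frac{\e^{sB}Z_{w+sa}}{Z_w}\cdot\pi_{w+sa}(x)\,Y_s(x).
\end{equation}
The first factor on the right equals $\E_{\pi_w}[\e^{s(B-c_a)}]$, and it can be approximated by the algorithm of Jerrum and Sinclair. It remains to estimate the mean of $Y_s$, which is easy if that mean is not too small. We choose $s$ so that $B$ is roughly a median of $c_a$ and apply the following lemma.

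\begin{lemma}\label{lem:key}
For every $s\ge0$, we have $\E_{\pi_{w+sa}}[Y_s]\ge q(s)(1-q(s))/K$.
\end{lemma}

The lemma says that the distribution of $c_a$ has no gap much wider than $(\log n)/s$ just below its median. Rapid mixing alone does not give this. A Swendsen--Wang step flips entire clusters and can change $sc_a$ by a polynomial amount, so it might jump over a gap.

Instead, we contract each edge $e$ at rate $a_e$ and follow the configurations that survive. A configuration $x$ is destroyed at rate $c_a(x)$. If all of $L$ lay at the threshold, the number of survivors in $L$ would decay at rate $B$, and this would account for the factor $\e^{sB}$. Configurations well below the threshold decay more slowly. The log-Sobolev inequality bounds how far below the threshold they lie on average, in terms of the density $p$ of $L$ among the survivors. Multiplying their number by $\ln^4(1/p)$ makes up the deficit exactly, and this correction is at most polynomial in $n$. At time $s$, the resulting potential bounds the probability that one Swendsen--Wang step leaves $L$. Rapid mixing shows that this probability is not small.

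\subsection{Organization of the paper}
Section~\ref{sec:lower} proves Lemma~\ref{lem:key} and Theorem~\ref{thm:chernoff}. Section~\ref{sec:alg} gives the algorithm for tail probabilities and cuts. Section~\ref{sec:div} applies it to the Bayes error and to divergences, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Lower bound on tail probabilities}\label{sec:lower}

For $S\subseteq E$, let $\Omega_S$ be the set of configurations that are constant on each component of $(V,S)$. Thus $|\Omega_S|=2^{k(S)}$, where $k(S)$ is the number of components. Let $P_w$ be the law of the random set $S$ that contains each edge $e$ independently with probability $1-\e^{-w_e}$. For every $x$,
\begin{equation}\label{eq:survive}
\sum_S P_w(S)\one[x\in\Omega_S]=\e^{-c_w(x)}.
\end{equation}
The \emph{Edwards--Sokal coupling}~\cite{ES88} gives the pair $(x,S)$ probability $P_w(S)\one[x\in\Omega_S]/Z_w$. In this coupling $x$ has law $\pi_w$, and given $S$ it is uniform on $\Omega_S$. Given $x$, each uncut edge $e$ lies in $S$ independently with probability $1-\e^{-w_e}$, and no cut edge does.

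\subsection{The mean excess of a quadratic form}

In this subsection, expectations are over the uniform measure on $\{-1,+1\}^k$.

\begin{lemma}\label{lem:excess}
Let $Q(y)=\sum_{i<j}Q_{ij}y_iy_j$ and $\tau\in\mathbb{R}$. Suppose the event $\{Q\ge\tau\}$ has probability $p>0$, and that $\ell=\ln(1/p)>4$. Then
\[
\E\big[Q\,\one[Q\ge\tau]\big]\le\frac{\ell}{\ell-4}\,\tau p .
\]
\end{lemma}

\begin{proof}
Put $F=(Q-\tau)_+$, so that the left side equals $\tau p+\E[F]$. If $F=0$, then $\tau\ge\max Q\ge\E[Q]=0$ and the claim holds. Assume that $F\neq0$.

Let $D_iF(y)=\frac12(F(y)-F(y^i))$, where $y^i$ is $y$ with coordinate $i$ flipped. Gross's log-Sobolev inequality~\cite{Gro75} states that
\[
\Ent[F^2]:=\E[F^2\ln F^2]-\E[F^2]\ln\E[F^2]\le2\sum_i\E[(D_iF)^2].
\]
Since $F$ is a nondecreasing $1$-Lipschitz function of $Q$, we have $(D_iF)^2\le D_iF\cdot D_iQ$. Each $D_i$ is an orthogonal projection, and $\sum_iD_iQ=2Q$. Hence
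\[
\Ent[F^2]\le4\,\E[FQ]=4\,\E[F^2]+4\tau\,\E[F].
\]
The function $F$ vanishes outside an event of probability $p$. Jensen's inequality on that event gives $\Ent[F^2]\ge\ell\,\E[F^2]$ and $\E[F^2]\ge\E[F]^2/p$. Therefore $(\ell-4)\E[F]^2/p\le4\tau\,\E[F]$. This gives $\E[F]\le4\tau p/(\ell-4)$, as required.
\end{proof}

\subsection{A potential for random contraction}

Define $\varphi(0)=0$, $\varphi(p)=p\ln^4(1/p)$ for $0<p\le\e^{-4}$, and $\varphi(p)=256\,\e^{-4}>1$ for $p\ge\e^{-4}$. For $\ell=\ln(1/p)\ge4$ we have $\varphi'(p)=\ell^3(\ell-4)$. This decreases to $0$ as $p$ increases to $\e^{-4}$, so $\varphi$ is concave on $[0,1]$. Put
\[
I(p)=\min\{\varphi(p),1-p\},\qquad p_S=\frac{|L\cap\Omega_S|}{|\Omega_S|},\qquad \Psi(S)=|\Omega_S|\,I(p_S).
\]
For $0<p\le1$ we have $p\le\varphi(p)\le p\max\{4,\ln(1/p)\}^4$. The constant configurations lie in $L\cap\Omega_S$, so $p_S\ge2^{-n}$. Consequently
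\begin{equation}\label{eq:sandwich}
|\Omega_S|\,p_S(1-p_S)\le\Psi(S)\le16n^4\,|L\cap\Omega_S|.
\end{equation}

\begin{lemma}\label{lem:drift}
For every $S\subseteq E$,
\[
\sum_{e\in E}a_e\big(\Psi(S\cup\{e\})-\Psi(S)\big)\le-B\,\Psi(S).
\]
\end{lemma}

\begin{proof}
Let $E'$ be the set of edges that join different components of $(V,S)$. The other edges contribute zero. Put
\[
A=\sum_{e\in E'}a_e,\qquad Q(x)=\sum_{uv\in E'}a_{uv}x_ux_v,\qquad\tau=A-2B .
\]
Identify $\Omega_S$ with a cube that has one coordinate per component, and take expectations uniformly over it. Then $Q$ has the form in Lemma~\ref{lem:excess}. On $\Omega_S$ we have $c_a=(A-Q)/2$, so $L\cap\Omega_S=\{Q\ge\tau\}$.

Write $p=p_S$ and $p_e=p_{S\cup\{e\}}$. Adding an edge $e=uv\in E'$ halves $|\Omega_S|$ and gives $p_e=\E[\one_L(1+x_ux_v)]$. Thus
\begin{equation}\label{eq:linear}
\sum_{e\in E'}a_e(p_e-p)=\E[Q\one_L],
\end{equation}
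and the left side of the lemma equals $\frac12|\Omega_S|\big(\Delta-A\,I(p)\big)$, where
\[
\Delta=\sum_{e\in E'}a_e\big(I(p_e)-I(p)\big).
\]
Since $\tau-A=-2B$, it suffices to show that $\Delta\le\tau I(p)$.

Suppose first that $I(p)=1-p$. Using $I(p_e)\le1-p_e$, identity~\eqref{eq:linear} and $\E[Q]=0$, we get
\[
\Delta\le-\E[Q\one_L]=\E\big[Q\,\one[Q<\tau]\big]\le\tau(1-p).
\]
Otherwise $I(p)=\varphi(p)<1$, so $\ell=\ln(1/p)>4$. By concavity, $I(p_e)\le\varphi(p)+\varphi'(p)(p_e-p)$. Identity~\eqref{eq:linear} and Lemma~\ref{lem:excess} now give
\[
\Delta\le\ell^3(\ell-4)\,\E[Q\one_L]\le\tau p\,\ell^4=\tau I(p).\qedhere
\]
\end{proof}

\subsection{A variance bound for the Edwards--Sokal coupling}

The next lemma is the spectral gap bound for Swendsen--Wang dynamics~\cite{GJ18,Ull14,FGW23}. We need a constant that does not depend on the weights, so we include a proof. It follows those papers, using the canonical paths of~\cite{JS93} and the coupling of Grimmett and Janson~\cite{GJ09}.

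\begin{lemma}\label{lem:gap}
Let $\kappa=1/(2m^2n^2)$. In the Edwards--Sokal coupling for any weights $w\ge0$, every function $g$ of $x$ satisfies $\E[\Var(g\mid S)]\ge\kappa\Var(g)$.
\end{lemma}

\begin{proof}
Put $r_e=1-\e^{-w_e}$ and $\theta_e=r_e/(2-r_e)\le r_e$. The law $\RC$ of $S$ satisfies
\[
\RC(S)\propto2^{k(S)}\prod_{e\in S}\frac{r_e}{1-r_e}=2^{k(S)}\prod_{e\in S}\frac{2\theta_e}{1-\theta_e}.
\]
For a function $F$ of $S$, define
\[
\nabla_eF(S)=F(S\cup\{e\})-F(S),\qquad\mathcal{E}(F)=\sum_e\theta_e\sum_{S\not\ni e}\RC(S)\,(\nabla_eF(S))^2 .
\]

\emph{Step 1: lifting from even subgraphs.}
For $\xi\subseteq E$, let $\theta(\xi)=\prod_{e\in\xi}\theta_e$, and let $\partial\xi$ be its set of odd-degree vertices. For $U\subseteq V$, put $\Xi_U=\sum_{\partial\xi=U}\theta(\xi)$. Let $\Lambda(\xi,\cdot)$ be the law of the set obtained by adding each edge $e$ to $\xi$ independently with probability $\theta_e$. For $\xi\subseteq S$,
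\[
\theta(\xi)\Lambda(\xi,S)=\prod_{e\in S}\theta_e\prod_{e\notin S}(1-\theta_e).
\]
The number of $\xi\subseteq S$ with $\partial\xi=U$ is either $0$ or $2^{|S|-n+k(S)}$, and it is the latter when $U=\emptyset$. It follows that
\begin{equation}\label{eq:lift}
\sum_{\xi:\,\partial\xi=U}\theta(\xi)\Lambda(\xi,S)\le\Xi_\emptyset\,\RC(S),\qquad\text{with equality if }U=\emptyset .
\end{equation}
Summing over $S$ gives $\Xi_U\le\Xi_\emptyset$. By the equality case, we may generate $S$ by drawing an even subgraph $\zeta$ with probability $\theta(\zeta)/\Xi_\emptyset$ and then drawing $S$ from $\Lambda(\zeta,\cdot)$. Put $\bar F(\xi)=\sum_S\Lambda(\xi,S)F(S)$. The Efron--Stein inequality for the product measure $\Lambda(\zeta,\cdot)$ gives $\E[\Var(F\mid\zeta)]\le\mathcal{E}(F)$. Hence
\begin{equation}\label{eq:total}
\Var(F)\le\mathcal{E}(F)+\Var(\bar F(\zeta)).
\end{equation}

\emph{Step 2: canonical paths.}
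For each even subgraph, fix an order of its edges that follows Euler tours of its components, one component after another. Join two even subgraphs $\zeta,\zeta'$ by toggling the edges of $\zeta\triangle\zeta'$ in this order. The path has at most $m$ steps, and every set on it has at most two odd vertices.

Fix a step between $\xi$ and $\xi^+=\xi\cup\{e\}$, where $e\notin\xi$, and fix its direction. Encode a pair $(\zeta,\zeta')$ that uses this step by $\xi^*=\zeta\triangle\zeta'\triangle\xi^+$. The encoding determines $\zeta\triangle\zeta'$, hence the edges toggled before $e$, and hence the pair. Moreover, $\partial\xi^*=\partial\xi^+$ and $\theta(\zeta)\theta(\zeta')=\theta(\xi^+)\theta(\xi^*)$. So the total probability of these pairs, for independent $\zeta$ and $\zeta'$, is at most
\[
\theta(\xi^+)\,\Xi_{\partial\xi^+}/\Xi_\emptyset^2\le\theta_e\theta(\xi)/\Xi_\emptyset .
\]
Write $\Var(\bar F(\zeta))=\frac12\E[(\bar F(\zeta)-\bar F(\zeta'))^2]$, apply Cauchy--Schwarz along each path, and add the two directions. This gives
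\[
\Var(\bar F(\zeta))\le m\sum_e\theta_e\sum_{\xi\not\ni e,\ |\partial\xi|\le2}\frac{\theta(\xi)}{\Xi_\emptyset}\big(\bar F(\xi\cup\{e\})-\bar F(\xi)\big)^2 .
\]
By Jensen's inequality, the square is at most $\sum_{S\not\ni e}\Lambda(\xi,S)(\nabla_eF(S))^2$. Now apply~\eqref{eq:lift} to each of the $1+\binom n2\le n^2/2$ possible sets $\partial\xi$. Together with~\eqref{eq:total}, we obtain
\[
\Var(F)\le(1+mn^2/2)\,\mathcal{E}(F)\le mn^2\,\mathcal{E}(F).
\]

\emph{Step 3: passing to spins.}
For each edge $e=uv$,
\[
\E[\Var(F\mid x)]\ge\E[\Var(F\mid x,S\setminus\{e\})]=r_e\sum_{S\not\ni e}\RC(S)\Pr[x_u=x_v\mid S]\,(\nabla_eF(S))^2 .
\]
The conditional probability is at least $1/2$. Summing over $e$ gives $\mathcal{E}(F)\le2m\,\E[\Var(F\mid x)]$. By Step~2, $\Var(\E[F\mid x])\le(1-\kappa)\Var(F)$ for every $F$.

Finally, assume that $\E[g]=0$ and take $F=\E[g\mid S]$. Then
\[
\Var(F)=\E\big[g\,\E[F\mid x]\big]\le\sqrt{(1-\kappa)\Var(g)\Var(F)}.
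\]
So $\Var(F)\le(1-\kappa)\Var(g)$, and $\E[\Var(g\mid S)]=\Var(g)-\Var(F)\ge\kappa\Var(g)$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $u(t)=\E_{S\sim P_{w+ta}}[\Psi(S)]$. The probability that $e\in S$ has derivative $a_e\Pr[e\notin S]$ in $t$. Therefore, by Lemma~\ref{lem:drift},
\[
u'(t)=\E_{S\sim P_{w+ta}}\Big[\sum_ea_e\big(\Psi(S\cup\{e\})-\Psi(S)\big)\Big]\le-B\,u(t).
\]
Hence $\e^{sB}u(s)\le u(0)$. By~\eqref{eq:sandwich} and~\eqref{eq:survive},
\[
u(0)\le16n^4\sum_{x\in L}\e^{-c_w(x)}=16n^4Z_w\,\pi_w(L).
\]
In the Edwards--Sokal coupling for $w+sa$, the set $S$ has law $P_{w+sa}(S)|\Omega_S|/Z_{w+sa}$, and $\Var(\one_L\mid S)=p_S(1-p_S)$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:gap},
\[
u(s)\ge Z_{w+sa}\,\E[\Var(\one_L\mid S)]\ge\kappa\,Z_{w+sa}\,q(s)(1-q(s)).
\]
Since $16n^4/\kappa=K$, these three bounds give
\begin{equation}\label{eq:pointwise}
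\pi_w(L)\ge\frac{q(s)(1-q(s))}{K}\,\E_{\pi_w}\big[\e^{s(B-c_a)}\big].
\end{equation}
By~\eqref{eq:tilt} summed over $x$, this is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chernoff}]
The upper bound is Markov's inequality. If $q(0)\ge1/2$, the lower bound holds because the infimum is at most $1$. Otherwise, note that $q$ is continuous and tends to $1$ as $s\to\infty$, because $L$ contains every $x$ with $c_a(x)=0$. Apply~\eqref{eq:pointwise} at a point where $q(s)=1/2$.
\end{proof}

\section{Algorithm for tail probabilities}\label{sec:alg}

We use two subroutines, both valid for arbitrary rational weights $w\ge0$.

The first is sampling. Swendsen--Wang dynamics alternately resamples $S$ given $x$ and $x$ given $S$. Its transition operator is positive semidefinite, and it has spectral gap at least $\kappa$ by Lemma~\ref{lem:gap}. The all-plus configuration has probability at least $2^{-n}$. Started there, the chain is within TV-distance $\delta$ of $\pi_w$ after $O(m^2n^2(n+\log(1/\delta)))$ steps.

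The second is counting. Jerrum and Sinclair~\cite{JS93} give an FPRAS for $Z_w$. Large weights cause no difficulty: capping them at $n+\lceil\ln(1/\delta)\rceil$ changes $Z_w\ge1$ by at most $\delta$. In both subroutines and below, it suffices to evaluate exponentials to polynomially many bits.

Assume that $a\ne0$, since otherwise the answer is $1$. Let $a_{\min}$ be the smallest positive entry of $a$, and let $\|a\|_1=\sum_ea_e$.

\begin{boxed-text}{Algorithm for lower tails}
\begin{enumerate}[leftmargin=0.5cm,itemsep=2pt]
\item Estimate $q(0)$ within $1/20$ by sampling. If the estimate is at least $1/2$, set $s=0$ and go to step~3.
\item Start with the interval $[0,(n+2)/a_{\min}]$. Estimate $q$ at its midpoint within $1/20$. Keep the right half if the estimate is below $1/2$, and the left half otherwise. Repeat until the length is at most $1/(20\|a\|_1)$, and let $s$ be the left endpoint.
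\item Draw $T=\Theta(K/\eps^2)$ independent samples from $\pi_{w+sa}$, each within TV-distance $1/(100T)$. Let $\bar Y$ be the average of $Y_s$ over the samples.
\item Compute $\hat Z_w$ and $\hat Z_{w+sa}$ within factors $\e^{\pm\eps/4}$. Return $\e^{sB}\,\bar Y\,\hat Z_{w+sa}/\hat Z_w$.
\end{enumerate}
\end{boxed-text}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The number of bisections is polynomial in the input size. By Hoeffding's inequality, polynomially many samples make all estimates of $q$ accurate with probability at least $0.99$. Assume that they are.

If step~1 sets $s=0$, then $\E[Y_s]=q(0)\ge0.45$. Otherwise, consider step~2. Every $x\notin L$ has $c_a(x)\ge a_{\min}$, so at the initial right endpoint $1-q\le2^n\e^{-(n+2)}<1/2$. Thus $q\le0.55$ at the left endpoint and $q\ge0.45$ at the right endpoint throughout. The derivative $q'$ is minus the covariance of $\one_L$ and $c_a$, so $|q'|\le\|a\|_1$. Hence the final $s$ satisfies $0.4\le q(s)\le0.55$. In either case, with Lemma~\ref{lem:key} in the second,
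\[
\E_{\pi_{w+sa}}[Y_s]\ge\frac1{5K}.
\]

The samples of step~3 can be coupled to agree with exact samples with probability at least $0.99$. Since $0\le Y_s\le1$, we have $\Var(Y_s)\le\E[Y_s]\le5K\,\E[Y_s]^2$. By Chebyshev's inequality, the average of $T$ exact samples is within a factor $\e^{\pm\eps/2}$ of $\E[Y_s]$ with probability at least $0.99$. Boost each counting call to success probability $0.99$ by taking medians. By~\eqref{eq:tilt}, the output is within a factor $\e^{\pm\eps}$ of $\pi_w(L)$ with probability at least $0.95$.

To sample, run steps 1 and 2 with failure probability $\delta/3$. Then repeatedly draw $x$ from $\pi_{w+sa}$ and accept it with probability $Y_s(x)$. By~\eqref{eq:tilt}, an accepted exact sample has law $\pi_w(\cdot\mid L)$. Some sample is accepted within $O(K\log(3/\delta))$ trials, except with probability $\delta/3$. Choose the accuracy of the draws so that their total TV error is at most $\delta/3$.
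\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
We have $N(B)=2^n\pi_0(c_a\le B)$, so part~1 follows from Theorem~\ref{thm:tail}. The function $\psi(B)=\inf_{s\ge0}(sB+\ln Z_{sa})$ is concave, and $\psi(0)\ge0$. Theorem~\ref{thm:chernoff} gives $\ln N(B)\le\psi(B)\le\ln(4K\,N(B))$. For $\alpha\ge1$, concavity gives $\psi(\alpha B)\le\alpha\psi(B)$. This proves part~2.
\end{proof}

\section{Algorithms for the Bayes error and \texorpdfstring{$f$}{f}-divergences}\label{sec:div}

In cut form, an ordered pair is $\mu=\pi_w$ and $\nu=\pi_{w+a}$ with $w,a\ge0$. Its likelihood ratio is
\[
R(x)=\rho\,\e^{-c_a(x)},\qquad\text{where }\rho=Z_w/Z_{w+a}\in[1,2^n].
\]
Upper tails of $R$ are therefore lower tails of $c_a$.

\subsection{Monotone functions of the likelihood ratio}

\begin{lemma}\label{lem:monotone}
Let $g:(0,\infty)\to[0,\infty)$ be nondecreasing and zero on $(0,r_0)$. Given rationals $r_0>0$ and $\eps,\eta\in(0,1)$, and the ability to evaluate $g$, one can compute a number $\hat g$ such that
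\[
\e^{-\eps}\,\E_\mu[g(\e^{-\eta}R)]\le\hat g\le\e^{\eps}\,\E_\mu[g(\e^{\eta}R)]
\]
with probability at least $0.9$, in time polynomial in the input size, $1/\eps$ and $1/\eta$.
\end{lemma}

\begin{proof}
Use the counting subroutine to find a rational $b$ with $|b-\ln\rho|\le\eta/2$. Put $y_j=j\eta/2$ for integers $j$, and choose $j_0$ with $\ln r_0-2\eta\le y_{j_0}<\ln r_0$. Consider
\[
\sum_{j>j_0:\ y_j\le b}\big(g(\e^{y_j})-g(\e^{y_{j-1}})\big)\,\mu(c_a\le b-y_j).
\]
This is a nonnegative combination of $O((n+|\ln r_0|)/\eta)$ tail probabilities. Theorem~\ref{thm:tail}, boosted by medians, approximates it within a factor $\e^{\pm\eps}$. The sum telescopes to $\E_\mu[g(\e^{y(x)})]$, where $y(x)$ is the largest $y_j$ not exceeding $b-c_a(x)$. Finally, $|y(x)-\ln R(x)|\le\eta$ for every $x$.
\end{proof}

\subsection{The Bayes error}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Put $\gamma=\lambda/(1-\lambda)$ and $M=\E_\mu[\min\{R,\gamma\}]$, so that $\err_\lambda=(1-\lambda)M$. The all-plus configuration shows that $M\ge2^{-n}\min\{1,\gamma\}$. Apply Lemma~\ref{lem:monotone} with
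\[
\eta=\eps,\qquad r_0=\eps2^{-n}\min\{1,\gamma\},\qquad g(r)=\min\{r,\gamma\}\one[r\ge r_0].
\]
Truncation at $r_0$ loses at most $r_0\le\eps M$. Rescaling $R$ by $\e^{\pm\eps}$ changes $\min\{R,\gamma\}$ by a factor of at most $\e^{\eps}$. So $\hat g=(1\pm O(\eps))M$, and rescaling $\eps$ gives an FPRAS.

The bound $\err_\lambda\le C_\lambda$ holds because a minimum is at most any weighted geometric mean. For the lower bound, take $B=\ln(\rho/\gamma)$, so that $L=\{R\ge\gamma\}$ and
\[
\err_\lambda=\lambda\mu(L)+(1-\lambda)(1-\nu(L)).
\]
The choices $t=0$ and $t=1$ show that $C_\lambda\le\min\{\lambda,1-\lambda\}$. Hence $\err_\lambda\ge C_\lambda/2$ if $\mu(L)\ge1/2$ or $\nu(L)\le1/2$. Otherwise $L$ is nonempty, so $B\ge0$, and $q(t)=1/2$ for some $t\in(0,1)$. Then~\eqref{eq:pointwise} gives
\[
\lambda\mu(L)\ge\frac{\lambda\,\E_\mu[(R/\gamma)^t]}{4K}=\frac1{4K}\sum_x\big(\lambda\mu(x)\big)^{1-t}\big((1-\lambda)\nu(x)\big)^t\ge\frac{C_\lambda}{4K}.\qedhere
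\]
\end{proof}

\subsection{Tame and hockey-stick divergences}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
For part~2, apply Lemma~\ref{lem:monotone} to $g(r)=(r-\gamma)_+$, with both error parameters equal to $\eps/2$. The claim follows from $\E_\mu[g(\e^{\pm\eta}R)]=\e^{\pm\eta}H_{\gamma\e^{\mp\eta}}$ and the monotonicity of $H_\gamma$ in $\gamma$.

For part~1, write $D=D_f(\nu\|\mu)$ and $f=f_-+f_+$, where $f_-(r)=f(\min\{r,1\})$ and $f_+(r)=f(\max\{r,1\})$. Both functions are convex, $f_-$ is nonincreasing, and $f_+$ is nondecreasing. We have $\E_\mu[\max\{R,1\}]=1+\TV$ and $\E_\mu[\min\{R,1\}]=1-\TV$. Jensen's inequality and condition~(ii) give, as in~\cite[Lemma~3.2]{FF26},
\[
D\ge\max\{f(1-d_0),f(1+d_0)\}\ge D_0:=d_0^C/C .
\]
Assume that $\eps\le1/2$, and choose a rational $\eta$ within a factor of $2$ below $\eps D_0/C^2$.

By condition~(i), $f_+(2r)\le Cf_+(r)+C^2$ for all $r$. Convexity between $r$ and $2r$ yields
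\[
0\le f_+(\e^\eta r)-f_+(r)\le2\eta f_+(2r)\le2C\eta f_+(r)+2C^2\eta .
\]
Applying this at $r=R$ and at $r=\e^{-\eta}R$ shows that $\E_\mu[f_+(\e^{\pm\eta}R)]$ is within $O(\eps D)$ of $\E_\mu[f_+(R)]$. Thus Lemma~\ref{lem:monotone}, with $r_0=1$, estimates $\E_\mu[f_+(R)]$ with additive error $O(\eps D)$.

We have $0\le f_-\le C$. Convexity between $0$ and $\e^\eta r$ gives $0\le f_-(r)-f_-(\e^\eta r)\le C\eta$. So replacing $\rho$ by an estimate within a factor $\e^{\pm\eta}$ changes $f_-(R)$ by at most $\eps D_0$. Averaging over $O(C^2/(\eps D_0)^2)$ samples from $\mu$ then estimates $\E_\mu[f_-(R)]$ with additive error $O(\eps D_0)$, with probability at least $0.9$. Add the two estimates and rescale $\eps$.
\end{proof}

\section{Proof of the hardness results}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Part 1.} Take $w=0$ and unit weights $a$. The upper tail is positive exactly when $G$ has a cut of size at least $B$, which is NP-hard to decide~\cite{GJS76}.

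\emph{Part 2.} We reduce from minimum bisection, which is NP-hard~\cite{GJS76}. Let $G$ have an even number $n\ge8$ of vertices and $m$ edges, and let $k$ be its minimum bisection width. Put $J_{uv}=n/2$ on every edge and $h_v=h=n(m+1)$ at every vertex. Let $c(\sigma)$ be the number of edges cut by $\sigma$. The two models have the same normalizing constant by symmetry, so
\[
1-\TV=\frac{\sum_\sigma\exp\big(-nc(\sigma)-h\,|\sum_v\sigma_v|\big)}{\sum_\sigma\exp\big(-nc(\sigma)+h\sum_v\sigma_v\big)} .
\]
The largest term in the numerator is $\e^{-nk}$, so the numerator lies in $[\e^{-nk},2^n\e^{-nk}]$. The denominator lies in $[\e^{hn},2\e^{hn}]$. A factor-$2$ approximation of the ratio therefore places $nk$ in an interval of length $(n+3)\ln2<n$, which determines $k$.

\emph{Part 3.} Goldberg and Jerrum~\cite{GJ07} proved that approximating the partition function of an Ising model with $J\ge0$ and fields of arbitrary signs is as hard as approximating $\#\mathrm{BIS}$. Take such a model on $n$ vertices, and give each edge $e$ weight $2J_e$. Add two vertices $u$ and $v$. Join each vertex $z$ to $u$ with weight $2h_z$ if $h_z>0$, and to $v$ with weight $2|h_z|$ if $h_z<0$.

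Let $Z_=$ and $Z_{\ne}$ be the contributions to the new partition function from $x_u=x_v$ and from $x_u\ne x_v$. Then $Z_{\ne}$ is the target partition function times an explicit factor. The quantity $Z_=$ has an FPRAS, since it is obtained by identifying $u$ and $v$. Their ratio $y=Z_{\ne}/Z_=$ is at most $2^n$.

Define $\mu$ and $\nu$ by adding the edge $uv$ with weight $W$ and $2W$ respectively, where $W=n+\lceil\ln(1/\eps)\rceil$. This is an ordered pair whose likelihood ratio depends only on $x_ux_v$. Hence
\[
\TV(\mu,\nu)=\frac{y\e^{-W}}{1+y\e^{-W}}-\frac{y\e^{-2W}}{1+y\e^{-2W}}=(1\pm O(\eps))\,y\e^{-W}.
\]
An FPRAS for this distance approximates $y$, and therefore $Z_{\ne}$.
\end{proof}

\end{document}
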